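\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\cur}{\ast}
\newcommand{\nil}{\mathbf{0}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\outp}[3]{\overline{#1}\langle #2\rangle(#3)}
\newcommand{\inpa}[3]{#1\langle #2\rangle(#3)}
\newcommand{\fout}[2]{\overline{#1}\langle #2\rangle}
\newcommand{\finp}[2]{#1\langle #2\rangle}
\newcommand{\ite}[3]{\mathtt{if}\ #1\ \mathtt{then}\ #2\ \mathtt{else}\ #3}
\newcommand{\env}[2]{\langle #1\mid #2\rangle}
\newcommand{\co}[1]{#1^{\mathtt O}}
\newcommand{\ci}[1]{#1^{\mathtt I}}
\newcommand{\tr}[1]{\xrightarrow{#1}}
\newcommand{\Tr}[1]{\xRightarrow{#1}}
\newcommand{\red}{\longrightarrow}
\newcommand{\Red}{\Longrightarrow}
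\newcommand{\walk}[2]{\Longrightarrow_{#1}^{#2}}
\newcommand{\bb}{\mathrel{\dot\approx}}
\newcommand{\rn}[1]{\textup{\texttt{#1}}}
\newcommand{\RR}{\mathcal R}

\title{A direct proof of full abstraction for visibility\\ in name-passing calculi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Visibility is a type discipline that confines $\pi$-calculus processes to
first-order store. Hirschkoff, Qu\'emerais and Sangiorgi have characterised may
testing and barbed equivalence under this discipline by typed traces and typed
bisimilarity, for sequential and for well-bracketed processes.

We give a direct proof of the four characterisations, with no substitutivity
lemmas and no stratification of bisimilarity. For each type system it uses one
induction on typing derivations and one family of observers, indexed by finite
trees. We also show that well-bracketed soundness requires the stack of the
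observer to be clean.
\end{abstract}

\section{Introduction}

A $\pi$-calculus process may keep a name it has received and use it at any later
time. The calculus therefore has higher-order store built in, and its contexts
separate processes that no context with first-order store could separate.
Hirschkoff, Qu\'emerais and Sangiorgi~\cite{HQS} remove this ability with a type
system that implements the \emph{visibility} condition of game semantics. Their
main theorem describes the resulting equivalences without quantifying over
contexts: may testing is a typed trace equivalence and, on image-finite
processes, barbed equivalence is a typed bisimilarity. The theorem is given for
sequential processes and again for well-bracketed ones.

The proof outlined in~\cite{HQS} derives soundness from substitutivity. The
central case is parallel composition. There a behaviour of $P\,|\,R$ is split
between $P$ and $R$, while the visibility of a third party, the observer, has to
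be maintained. This rests on further lemmas about restriction and about extending
visibility functions, each needed once for traces and once for bisimilarity.
Completeness for barbed equivalence is a separate induction on the approximants
of bisimilarity.

The goal of this paper is to prove the theorem without this machinery. We rely on
two observations.

The first is that the typed transitions of a process are the typing rules for the
prefixes of its observer. A well-typed observer can thus only take part in
type-allowed transitions, and soundness follows by replaying the moves of the
observer against the second process. No third party appears. The only fact about
types that is needed is subject reduction. We prove it for a system with a more
liberal rule for parallel composition, which makes a weakening lemma unnecessary.

The second is that any finite tree of allowed interactions can be turned into an
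observer with its own success signal at each node. The barbs of a running system
then reveal the current node. A tree with one branch gives completeness for may
testing. General trees give completeness for barbed equivalence, because
counterexamples are combined by gluing trees at their roots. The observer never
makes an internal choice, so it does not matter which side holds the thread.

We work with the definitions of the arXiv version of~\cite{HQS}, and make two
conventions explicit. Tested processes contain no success names, and in the
well-bracketed system the rule for success applies to environments whose stack
agrees with their thread. Our statement departs from the printed one in one
respect: for well-bracketed soundness we assume that no name occurs twice in the
stack of the observer. Without this hypothesis the statement is false
(Example~\ref{ex:clean}). Completeness is proved without it.

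Several ingredients are classical. Splitting a computation into complementary
traces, and testing a trace by its complement, go back to testing
theory~\cite{DH}. Transitions indexed by the type of the observer appear
in~\cite{BS,HR}. Fresh barbs that record the progress of a test are
standard~\cite{SW}, and our use of image-finiteness is that of Hennessy and
Milner~\cite{HM}, with trees in place of formulas. The well-bracketed observer
adapts the game-semantic method of arranging a strategy by views and keeping the
history in first-order store~\cite{HO,AM,JM}. The stack discipline comes
from~\cite{HPS,Prebet}; the sequential proofs of~\cite{HPS} also use
substitutivity and approximants. Visibility has since been extended to a
concurrent $\lambda$-calculus~\cite{QJSS}, a different language from the one
considered here. No result from these works is assumed below.

Section~\ref{s:lang} recalls the calculus and Section~\ref{s:types} the
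sequential type system. Section~\ref{s:labels} proves the sequential
characterisations. Section~\ref{s:wb} treats well-bracketing, by re-establishing
the two lemmas on which Section~\ref{s:labels} depends.

\section{Background: the $\pi$-calculus language}\label{s:lang}

The calculus is the internal $\pi$-calculus~\cite{San} with first-order values.
There are higher-order names $a,b,c$, first-order names $h,k$, and success names
$\omega$. We use $x,y$ for first-order variables, $v$ for values and $e,f$ for
expressions. Values are expressions, and every closed expression has a value.
\[
\begin{array}{c}
\alpha ::= a(x,b)\ \big|\ h(x)
\qquad\qquad
\pi ::= \alpha\ \big|\ \outp aeb\ \big|\ \fout he\\[.3em]
P,Q,R ::= \pi.P\ \big|\ \omega.P\ \big|\ {!\alpha.P}\ \big|\ P\,|\,Q\ \big|\
\nu a\,P\ \big|\ \nu h\,P\ \big|\ \nil\ \big|\ P+Q\ \big|\ \ite{e=f}PQ
\end{array}
\]
Both higher-order prefixes bind $b$. A name received in an input may be used only
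in output. Processes are well-sorted and taken up to $\alpha$-conversion, and
those we run are closed. We abbreviate $\omega.\nil$ to $\omega$.

An action $\mu$ is $\tau$, a success name, or an \emph{interaction}:
$\inpa avb$, $\outp avb$, $\finp hv$ or $\fout hv$. The complement $\ov\mu$ of an
interaction exchanges input and output. Bound names of actions are always chosen
fresh for all processes and environments under discussion. The transition rules
are recalled in Appendix~\ref{a:lts}. We write $\red$ for $\tr\tau$ and $\Red$ for
its reflexive and transitive closure; $\Tr{\hat\mu}$ is $\Red$ if $\mu=\tau$, and
$\Red\tr\mu\Red$ otherwise. A process has the \emph{barb} $\omega$ if it has an
$\omega$-transition. It has the \emph{weak barb} $\omega$, written
$P\Downarrow_\omega$, if $P\Red P'$ for some $P'$ with that barb.

Success names are reserved for observers. (The typed transitions below do not
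record them, so this convention is necessary.) We write $(P,R)$ for a tested
process $P$ in parallel with an observer $R$, omitting top-level restrictions,
which affect neither reductions nor barbs. The barbs of $(P,R)$ are those of $R$.
A reduction of $(P,R)$ is a reduction of $P$, a reduction of $R$, or a
synchronisation of $P\tr\mu P'$ with $R\tr{\ov\mu}R'$.

\emph{Barbed bisimilarity}, $\bb$, is the largest symmetric relation such that
related processes have the same weak barbs, and $X\bb Y$ with $X\red X'$ implies
$Y\Red Y'$ for some $Y'$ with $X'\bb Y'$. The next definition is relative to a
type system $\vdash$ and an environment $\Gamma$ for observers.

\begin{df}[Contextual equivalences]
$P$ and $Q$ are \emph{may testing equivalent at $\Gamma$} if $(P,R)$ and $(Q,R)$
have the same weak barbs whenever $\Gamma\vdash R$. They are \emph{barbed
equivalent at $\Gamma$} if $(P,R)\bb(Q,R)$ whenever $\Gamma\vdash R$.
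\end{df}

\section{A Type System for Visibility}\label{s:types}

A \emph{visibility function} $\Delta$ is a finite partial map from higher-order
names and the token $\cur$ to finite sets of higher-order names. It must be
\emph{transitive}: if $a\in\Delta(o)$ and $a\in\dom\Delta$, then
$\Delta(a)\subseteq\Delta(o)$. We call $\Delta$ \emph{active} if
$\cur\in\dom\Delta$. Two functions are \emph{compatible} if they are not both
active. Union and inclusion are pointwise. The function $\Delta;o\mapsto A$ has
one new entry, $\Delta^{-o}$ has $o$ erased everywhere, and $A,b$ means
$A\cup\{b\}$.

We define the environment $\Delta/\mu$ that remains after an interaction $\mu$:
\[
\begin{array}{lcll}
\Delta/\outp avb &=& \Delta^{-\cur};\,b\mapsto\Delta(\cur),b
  &\text{if $\Delta$ is active and }a\in\Delta(\cur),\\
\Delta/\inpa avb &=& \Delta;\,\cur\mapsto\Delta(a),b
  &\text{if $\Delta$ is inactive and }a\in\dom\Delta,\\
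\Delta/\finp hv &=& \Delta &\text{if $\Delta$ is active},\\
\Delta/\fout hv &=& \Delta &\text{if $\Delta$ is inactive}.
\end{array}
\]
It is undefined otherwise. When defined it is transitive, since $\Delta$ is
transitive and $b$ is fresh. Values play no part, so $\Delta/\pi$ also makes sense
for a prefix $\pi$. Higher-order outputs and first-order inputs are called
\emph{leading}. Of two complementary interactions exactly one is leading. If
$\Delta/\mu$ is defined, then $\mu$ is leading exactly when $\Delta$ is active.

The typing rules of~\cite{HQS} are the following, with the four rules for
prefixes merged into \rn{PRE}.
\begin{gather*}
\rn{PRE}\ \frac{\Delta/\pi\vdash P}{\Delta\vdash\pi.P}\qquad
\rn{SUCC}\ \frac{}{\Delta\vdash\omega.P}\qquad
\rn{NIL}\ \frac{\Delta\text{ inactive}}{\Delta\vdash\nil}\qquad
\rn{REP}\ \frac{\Delta\vdash\alpha.P\quad\Delta\text{ inactive}}{\Delta\vdash{!\alpha.P}}
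\\[.5em]
\rn{SUM}\ \frac{\Delta\vdash P\quad\Delta\vdash Q}{\Delta\vdash P+Q}\qquad
\rn{IF}\ \frac{\Delta\vdash P\quad\Delta\vdash Q}{\Delta\vdash\ite{e=f}PQ}\qquad
\rn{RES-FO}\ \frac{\Delta\vdash P}{\Delta\vdash\nu h\,P}
\\[.5em]
\rn{RES-HO}\ \frac{\Delta\vdash P}{\Delta^{-a}\vdash\nu a\,P}\qquad
\rn{PAR}\ \frac{\Delta_1\vdash P_1\quad\Delta_2\vdash P_2\quad
  \Delta_1,\Delta_2\text{ compatible}\quad\Delta=\Delta_1\cup\Delta_2}
  {\Delta\vdash P_1\,|\,P_2}
\end{gather*}

\begin{df}[Cover]
A visibility function $\Delta$ \emph{covers} $(\Delta_1,\Delta_2)$ if $\Delta_1$
and $\Delta_2$ are compatible, $\Delta\supseteq\Delta_1\cup\Delta_2$, and $\Delta$
is active exactly when one of $\Delta_1,\Delta_2$ is. We write $\Vdash$ for the
type system in which \rn{PAR} only requires $\Delta$ to cover
$(\Delta_1,\Delta_2)$.
\end{df}

Clearly $\Delta\vdash P$ implies $\Delta\Vdash P$. The system $\Vdash$ is only a
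proof device: the observers that we construct will be typed in $\vdash$.

\begin{lm}[Subject reduction]\label{l:sr}
Suppose $\Delta\Vdash R$ and $R\tr\mu R'$.
\begin{enumerate}
\item If $\mu=\tau$, then $\Delta$ is active and $\Delta\Vdash R'$.
\item If $\mu$ is an interaction, and $\mu$ is leading or $\Delta$ is inactive,
then $\Delta/\mu$ is defined and $\Delta/\mu\Vdash R'$.
\end{enumerate}
\end{lm}

\begin{proof}
By induction on the typing derivation. For \rn{PRE} the claim is the premise, as
typing ignores expressions. Rules \rn{SUCC}, \rn{NIL}, \rn{SUM}, \rn{IF} and
\rn{RES-FO} are immediate. For \rn{RES-HO}, we have
$(\Delta/\mu)^{-a}=\Delta^{-a}/\mu$ when $a$ does not occur in $\mu$. For
\rn{REP}, $\Delta$ is inactive, so $\Delta/\mu$ covers $(\Delta/\mu,\Delta)$.

For \rn{PAR}, let $\Delta$ cover $(\Delta_1,\Delta_2)$, with
$\Delta_i\Vdash R_i$. Suppose that $R_1$ moves alone. The induction hypothesis
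applies to this move. For a reduction, we use the same cover again. For an
interaction, $\Delta_2$ is inactive, because either $\Delta$ is inactive or
$\Delta_1$ is active. The clauses defining $\Delta/\mu$ are monotone, so
$\Delta/\mu$ is defined and covers $(\Delta_1/\mu,\Delta_2)$.

Suppose that $R_1$ and $R_2$ synchronise, with $R_1$ performing the leading
interaction. By induction $\Delta_1$ is active. Hence $\Delta$ is active,
$\Delta_2$ is inactive, and the induction hypothesis applies to $R_2$ as well. A
first-order synchronisation changes no environment. If $R_1$ performs
$\outp avb$, then $a\in\Delta_1(\cur)\subseteq\Delta(\cur)$, and transitivity
gives $\Delta_2(a)\subseteq\Delta(a)\subseteq\Delta(\cur)$. So the two new
environments are covered by the visibility function
\[
\Theta=\Delta^{-\cur};\ b\mapsto\Delta(\cur),b;\ \cur\mapsto\Delta(\cur),b .
\]
Since $\Theta^{-b}=\Delta$, rules \rn{PAR} and \rn{RES-HO} give $\Delta\Vdash R'$.
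\end{proof}

\section{Labelled Semantics}\label{s:labels}

\subsection{Type-allowed transitions}

The \emph{type-allowed transitions} under an observer environment $\Gamma$ are
\[
\frac{P\tr\mu P'\qquad\Gamma/\ov\mu\text{ defined}}
     {[\Gamma]\,P\tr\mu[\Gamma/\ov\mu]\,P'}
\qquad\qquad
\frac{P\red P'\qquad\Gamma\text{ inactive}}{[\Gamma]\,P\tr\tau[\Gamma]\,P'}
\]
Unfolding $\Gamma/\ov\mu$ gives exactly the visible LTS of~\cite{HQS}.

\begin{df}[Labelled equivalences]
A \emph{trace of $P$ under $\Gamma$} is a finite sequence of interactions
labelling successive weak type-allowed transitions from $[\Gamma]\,P$. Processes
are \emph{trace equivalent at $\Gamma$} if they have the same traces under
$\Gamma$.

A \emph{typed bisimulation} is a set of triples $(\Gamma,P,Q)$ in which each
$[\Gamma]\,P\tr\mu[\Gamma']\,P'$ is matched by some
$[\Gamma]\,Q\Tr{\hat\mu}[\Gamma']\,Q'$ with $(\Gamma',P',Q')$ in the set, and
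conversely. Processes $P,Q$ are \emph{bisimilar at $\Gamma$} if $(\Gamma,P,Q)$
belongs to a typed bisimulation.
\end{df}

We call $P$ \emph{image-finite} (at $\Gamma$) if every configuration reachable
from $[\Gamma]\,P$ has, for each $\mu$, finitely many $\Tr{\hat\mu}$-derivatives.
A \emph{testee at $\Gamma$} is a process $P$ without success names such that
$\Delta\Vdash P$ for some $\Delta$ compatible with $\Gamma$.

\begin{lm}[Interaction]\label{l:int}
Let $P$ be a testee at $\Gamma$.
\begin{enumerate}
\item Every reduction of $P$ is type-allowed. If
$[\Gamma]\,P\tr\mu[\Gamma']\,P'$, then $P'$ is a testee at $\Gamma'$.
\item Suppose $\Gamma\Vdash R$. If $R\red R'$, then $\Gamma\Vdash R'$. If
$P\tr\mu P'$ and $R\tr{\ov\mu}R'$, then $\Gamma/\ov\mu$ is defined and
$\Gamma/\ov\mu\Vdash R'$.
\end{enumerate}
\end{lm}

\begin{proof}
Let $\Delta\Vdash P$ with $\Delta$ compatible with $\Gamma$. The claims about
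reductions follow from Lemma~\ref{l:sr}(1).

In (1), if $\Gamma/\ov\mu$ is defined, then either $\mu$ is leading, or $\Gamma$
is active and $\Delta$ inactive. So $\Delta/\mu\Vdash P'$ by Lemma~\ref{l:sr}(2).
The new environments are compatible: a higher-order interaction moves $\cur$ from
one to the other, and a first-order one changes neither.

In (2), either $\ov\mu$ is leading, or $\mu$ is, and then $\Delta$ is active and
$\Gamma$ inactive. In both cases Lemma~\ref{l:sr}(2) applies to $R$.
\end{proof}

\subsection{Trees as observers}

A \emph{$\Gamma$-tree} is a finite rooted tree whose edges are labelled by
interactions, and whose nodes $t$ carry environments $\Gamma_t$, as follows. The
root $\epsilon$ carries $\Gamma$, and $\Gamma_u=\Gamma_t/\ov\mu$ for each edge from
$t$ to $u$ labelled $\mu$. Distinct edges bind distinct fresh names. Sibling edges
may otherwise have the same label.

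We write $t\le u$ if $t$ is $u$ or an ancestor of $u$. We write $P\walk tuP'$ if
$t\le u$ and $P$ becomes $P'$ by weakly performing the labels on the path from
$t$ to $u$. In particular $\walk tt$ is $\Red$. Given testees $P_0,Q_0$ at
$\Gamma$, a \emph{$t$-process} is a process $P$ with $P_0\walk\epsilon tP$ or
$Q_0\walk\epsilon tP$. By Lemma~\ref{l:int}(1) it is a testee at $\Gamma_t$, and
the transitions leading to it are type-allowed.

\begin{lm}[Definability]\label{l:def}
Let $P_0,Q_0$ be testees at $\Gamma$, and $T$ a $\Gamma$-tree. There are processes
$S_t$ and success names $\omega_t$, for $t\in T$, such that
$\Gamma\vdash S_\epsilon$ and, for all nodes $t,u$ and every $t$-process $P$:
\begin{enumerate}
\item if $P\walk tuP'$, then $(P,S_t)\Red(P',S_u)$;
\item $(P,S_t)\Downarrow_{\omega_u}$ if and only if $P\walk tuP'$ for some $P'$;
\item if $(P,S_t)\Red X$, and $X$ has the same weak barbs as $(Q,S_u)$ for some
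$u$-process $Q$, then $X=(P',S_u)$ with $P\walk tuP'$.
\end{enumerate}
\end{lm}

\begin{proof}
Take distinct success names $\omega_t$, and one more, $\omega_\bot$. For an edge
$d$ labelled $\mu$, let $g_d[X]$ be $\ov\mu.X$ if $\ov\mu$ is an output. If
$\ov\mu$ is an input of the value $v$, let $g_d[X]$ be
\[
\alpha.\,\ite{x=v}{X}{\omega_\bot},
\]
where $\alpha$ is the prefix with the subject and bound names of $\mu$, and with
variable $x$. Define
\[
S_t=\omega_t+\sum_{d:\,t\to u}g_d[S_u].
\]
From the leaves up, \rn{PRE}, \rn{IF}, \rn{SUM} and \rn{SUCC} give
$\Gamma_t\vdash S_t$. Received names never enter $\dom\Gamma_t$, so they are used
only in output.

We identify a closed conditional with the branch it selects. The process $S_t$
has no reductions, and a synchronisation with it either crosses an edge or fails
a test on a value. Hence the derivatives of $(P,S_t)$ are the pairs $(P',S_u)$ with
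$P\walk tuP'$, and possibly some pairs $(P',\omega_\bot)$, which we call
\emph{dead}. The only barb of $(P',S_u)$ is $\omega_u$, and a dead pair never
shows the barb of a node. This gives (1) and (2).

In (3), $X\Downarrow_{\omega_u}$, so $X$ is not dead. Thus $X=(P',S_{u'})$ with
$P\walk t{u'}P'$, and $u'\le u$ by (2). Also $X$ has the barb $\omega_{u'}$, so
$(Q,S_u)\Downarrow_{\omega_{u'}}$, and $u\le u'$ by (2).
\end{proof}

\begin{thm}[Characterisations, sequential case]\label{t:seq}
Let $\Delta$ and $\Gamma$ be compatible, and let $P_0,Q_0$ be processes without
success names such that $\Delta\vdash P_0$ and $\Delta\vdash Q_0$.
\begin{enumerate}
\item $P_0$ and $Q_0$ are trace equivalent at $\Gamma$ if and only if they are may
testing equivalent at $\Gamma$.
\item If they are bisimilar at $\Gamma$, then they are barbed equivalent at
$\Gamma$. The converse holds if they are image-finite.
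\end{enumerate}
\end{thm}

\begin{proof}
We use only Lemmas~\ref{l:int} and~\ref{l:def}.

\emph{Soundness of traces.} Let $\Gamma\vdash R$ and $(P_0,R)\Red(P',R')$, where
$R'$ has the barb $\omega$. In this computation $P_0$ performs a sequence $s$ of
interactions and $R$ performs its complement. By Lemma~\ref{l:int}, applied at
each step, $s$ is a trace of $P_0$ under $\Gamma$. So $Q_0$ weakly performs $s$,
reaching some $Q'$. With the same moves of $R$ we get $(Q_0,R)\Red(Q',R')$.

\emph{Soundness of bisimilarity.} Relate $(P,R)$ and $(Q,R)$ whenever, for some
$\Gamma'$, the processes $P,Q$ are bisimilar testees at $\Gamma'$ and
$\Gamma'\Vdash R$. A reduction of $R$ is matched by itself. In any other reduction
of $(P,R)$, the transition of $P$ is type-allowed by Lemma~\ref{l:int}. So $Q$
matches it weakly, and $R$ moves as before. By Lemma~\ref{l:int} the results are
related again. Related pairs have the same barbs, and hence the same weak barbs.
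The relation is therefore contained in $\bb$.

\emph{Completeness of traces.} View a trace of $P_0$ as a tree with one branch,
ending in $u$. By Lemma~\ref{l:def}(2), $(P_0,S_\epsilon)\Downarrow_{\omega_u}$.
Then $(Q_0,S_\epsilon)\Downarrow_{\omega_u}$, and by the same clause $Q_0$ has the
trace.

\emph{Completeness of bisimilarity.} For a tree $T$, write $P\approx_TQ$ if there
are symmetric relations $\RR_t$, for $t\in T$, such that $\RR_\epsilon$ relates
$P$ and $Q$ and
\[
P_1\mathrel{\RR_t}Q_1\text{ and }P_1\walk tuP_2
\quad\text{imply}\quad
Q_1\walk tuQ_2\text{ and }P_2\mathrel{\RR_u}Q_2\text{ for some }Q_2 .
\]
If $P_0,Q_0$ are barbed equivalent at $\Gamma$, then $P_0\approx_TQ_0$ for every
$\Gamma$-tree $T$. Indeed, let $\RR_t$ relate the $t$-processes $P_1,Q_1$ with
$(P_1,S_t)\bb(Q_1,S_t)$. If $P_1\walk tuP_2$, then $(P_1,S_t)\Red(P_2,S_u)$ by
Lemma~\ref{l:def}(1). So $(Q_1,S_t)\Red X\bb(P_2,S_u)$ for some $X$, and
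Lemma~\ref{l:def}(3) provides $Q_2$.

Now consider the triples $(\Gamma_1,P,Q)$ such that $P,Q$ are image-finite testees
at $\Gamma_1$ and $P\approx_TQ$ for all $\Gamma_1$-trees $T$. We show that they
form a typed bisimulation. Let $[\Gamma_1]\,P\tr\mu[\Gamma_2]\,P'$, and let
$Q_1,\dots,Q_n$ be the $\Tr{\hat\mu}$-derivatives of $Q$, where $n\geq0$. By
Lemma~\ref{l:int}(1) these weak transitions are type-allowed and lead to testees
at $\Gamma_2$. Suppose that for each $i$ there is a $\Gamma_2$-tree $T_i$ with
$P'\not\approx_{T_i}Q_i$. Rename the bound names of the $T_i$ apart and glue these
trees at their roots. If $\mu\neq\tau$, add an edge labelled $\mu$ above the
common root. The result is a $\Gamma_1$-tree $T$. The relations witnessing
$P\approx_TQ$ relate $P'$ to some $Q_i$ at the common root. Restricted to $T_i$,
they witness $P'\approx_{T_i}Q_i$, a contradiction.
\end{proof}

\section{Adding Well-Bracketing}\label{s:wb}

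\subsection{Type system}

Higher-order names are now either \emph{servers} $a,b,c$ or \emph{continuations}
$p,q,r,s$. A \emph{call} $\outp av{b,p}$ carries a fresh server and a fresh
continuation. An \emph{answer} $\outp pvb$ carries a fresh server.

A \emph{stack} is a sequence of tagged continuations $\co p$, $\ci p$, with its
top on the left. The tags alternate, no element is repeated, and if $\co p$ and
$\ci p$ both occur then $\ci p$ comes immediately after $\co p$. A stack is
\emph{clean} if no name occurs with both tags. An \emph{interleaving} of two
stacks is a shuffle of them that is itself a stack.

An \emph{environment} $E=\env\Delta\sigma$ consists of a visibility function and a
stack. We require the stack to agree with the thread: the tags of $\sigma$ form a
word of $\mathtt O(\mathtt{IO})^*$ if $\Delta$ is active, and of $(\mathtt{IO})^*$
otherwise. Every rule below other than \rn{SUCC} yields such an environment from
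such premises. The requirement therefore only fixes the scope of \rn{SUCC}, whose
well-bracketed form is not displayed in~\cite{HQS}; see Example~\ref{ex:clean}.

Two environments are \emph{compatible} if their domains share only servers and
their stacks have an interleaving. For $E=\env\Delta\sigma$, first-order
interactions are treated as before and leave $\sigma$ unchanged. Moreover
\[
\begin{array}{lcll}
E/\outp av{b,p}&=&
 \env{\Delta^{-\cur};\,b\mapsto\Delta(\cur),b;\,p\mapsto\Delta(\cur),b}{\ci p,\sigma}
 &\text{if }a\in\Delta(\cur),\\
E/\outp pvb&=&\env{\Delta^{-\cur};\,b\mapsto\Delta(\cur),b}{\sigma'}
 &\text{if }p\in\Delta(\cur),\ \sigma=\co p,\sigma',\\
E/\inpa av{b,p}&=&\env{\Delta;\,\cur\mapsto\Delta(a),b,p}{\co p,\sigma}
 &\text{if }a\in\dom\Delta,\\
E/\inpa pvb&=&\env{\Delta\setminus p;\,\cur\mapsto\Delta(p),b}{\sigma'}
 &\text{if }p\in\dom\Delta,\ \sigma=\ci p,\sigma'.
\end{array}
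\]
The outputs require $\Delta$ to be active, and the inputs require it to be
inactive. The function $\Delta\setminus p$ is $\Delta$ without its entry for $p$.

The typing rules of~\cite{HQS} are those of Section~\ref{s:types}, read on
environments, with four changes.
\begin{itemize}
\item In \rn{PRE}, an input at a continuation requires a stack of exactly two
elements.
\item \rn{NIL} and \rn{REP} require an empty stack and a domain consisting of
servers.
\item In \rn{RES-HO}, either the restricted name $n$ is absent from the stack, or
the stack is $\sigma_1,\co n,\ci n,\sigma_2$ and the conclusion has the stack
$\sigma_1,\sigma_2$.
\item In \rn{PAR}, the stack of the conclusion is an interleaving of those of the
premises.
\end{itemize}
Covers and $\Vdash$ are defined as before, with the last condition on stacks
included in the notion of cover.

\begin{lm}[Stacks]\label{l:stack}
Let $E_1$ be active and compatible with $E_2$, and let $\sigma$ be an interleaving
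of their stacks $\sigma_1,\sigma_2$.
\begin{enumerate}
\item $\sigma$ and $\sigma_1$ have the same top, say $\co p$. If $\ci p$ occurs in
$\sigma$, it is the second element. In particular it cannot occur in $\sigma_2$
below the top.
\item If $E_1/\mu$ and $E_2/\ov\mu$ are defined, they are compatible. An
interleaving of their stacks is $\sigma$ if $\mu$ is first-order;
$\co q,\ci q,\sigma$ if $\mu$ is a call with continuation $q$; and $\sigma$
without its first two elements if $\mu$ is an answer.
\end{enumerate}
\end{lm}

\begin{proof}
The stack $\sigma$ alternates and has more tags $\mathtt O$ than $\mathtt I$, so it
begins with an $\mathtt O$, whereas $\sigma_2$ does not. The rest of (1) is the
definition of a stack. Claim (2) is read off the clauses above, using (1) for
answers. The names added to the domains are fresh, and $\cur$ at most changes
sides.
\end{proof}

\begin{lm}[Subject reduction]\label{l:srwb}
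Suppose $E=\env\Delta\sigma$, $E\Vdash R$ and $R\tr\mu R'$.
\begin{enumerate}
\item If $\mu=\tau$, then $E$ is active and $\env\Delta{\sigma'}\Vdash R'$, where
$\sigma=\sigma'$ or $\sigma=\co p,\ci p,\sigma'$ for some $p$.
\item If $\mu$ is an interaction, and $\mu$ is leading or $E$ is inactive, then
$E/\mu$ is defined and $E/\mu\Vdash R'$. The one exception is when $\mu$ is an
input at a continuation $p$ and $\ci p$ occurs in $\sigma$ below the top.
\end{enumerate}
\end{lm}

\begin{proof}
We repeat the induction of Lemma~\ref{l:sr}. For \rn{REP}, the side conditions
ensure that $E/\mu$ covers $(E/\mu,E)$. Three cases need more.

\emph{Restriction of $n$, with premise stack $\sigma_1,\co n,\ci n,\sigma_2$.}
Pushing a fresh name commutes with deleting $\co n,\ci n$. If the move pops a name
other than $n$, it takes it from $\sigma_1$, hence from the top of both stacks. If
a reduction pops $\co n,\ci n$, what remains is the stack of the conclusion, from
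which $n$ is absent, so \rn{RES-HO} applies again. If the premise falls under the
exception, it is inactive, so $\sigma_1$ is nonempty and the conclusion falls
under the exception too.

\emph{The component $R_1$ of $R_1\,|\,R_2$ moves alone.} Let $\sigma_1,\sigma_2$ be
the stacks of the premises. If the move is a reduction or is leading, then by
Lemma~\ref{l:stack}(1) whatever it pops from $\sigma_1$ is also on top of
$\sigma$. If it is an input at a continuation $p$, then $\ci p$ occurs in
$\sigma_1$ by induction. Outside the exception it is thus the top of $\sigma$, and
so of $\sigma_1$; moreover the entry for $p$, which is removed, is not in the
domain of the second premise. In all cases the move acts in the same way on
$\sigma$ and on $\sigma_1$, and we obtain a cover again.

\emph{The components synchronise, with $R_1$ leading.} By induction and
Lemma~\ref{l:stack}(1), $R_2$ does not fall under the exception. So both
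derivatives are typed, and Lemma~\ref{l:stack}(2) gives compatibility and an
interleaving. For an answer, this interleaving and the function $\Theta$ from
Lemma~\ref{l:sr} form a cover, again by transitivity. For a call with continuation
$q$, we also add the entry $q\mapsto\Delta(\cur),b$ to $\Theta$, and add $q$ to
$\Theta(\cur)$. Restricting the bound names gives (1).
\end{proof}

\subsection{Labelled semantics}

Type-allowed transitions, labelled equivalences, testees and trees are defined as
in Section~\ref{s:labels}, with environments in place of visibility functions. In
\cite{HQS}, the transition in which the observer receives an answer at $p$ also
erases $p$ from visibility sets. This changes neither traces nor bisimilarity:
$p$ has left the stack for good, and the presence of a continuation in a
visibility set matters only while it is on the stack.

\begin{lm}[Interaction]\label{l:intwb}
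Lemma~\ref{l:int}(1) holds for every environment, and Lemma~\ref{l:int}(2) holds
for environments with a clean stack. Type-allowed transitions preserve
cleanliness.
\end{lm}

\begin{proof}
We argue as for Lemma~\ref{l:int}, using Lemma~\ref{l:srwb}. If a reduction of the
testee pops a pair, that pair is on top of any interleaving by
Lemma~\ref{l:stack}(1), so compatibility is preserved. A reduction of the observer
cannot pop a pair from a clean stack.

The exception of Lemma~\ref{l:srwb} does not arise. When one side inputs at $p$,
the environment of the other side allows the output at $p$, either by hypothesis
or by Lemma~\ref{l:srwb}. So it has $\co p$ on top, and Lemma~\ref{l:stack}(1)
applies. Compatibility after an interaction is Lemma~\ref{l:stack}(2). Finally,
only fresh names are pushed.
\end{proof}

The observer of Lemma~\ref{l:def} need not be typable here. An input at a
continuation accepts only two stack elements, so the inputs at different pending
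continuations must lie in different parallel components. We therefore place such
inputs, and those at newly created servers, where their subjects are created. A
first-order token tells them whether their turn has come.

\begin{lm}[Definability]\label{l:defwb}
Lemma~\ref{l:def} holds for every environment $E=\env\Gamma\kappa$, with a clean
stack or not.
\end{lm}

\begin{proof}
Let $E_t=\env{\Gamma_t}{\kappa_t}$ be the environment at node $t$. We delete the
nodes $t$ for which there is no $t$-process, since the statement is trivial for
them.

\emph{Construction.} An edge is \emph{remote at $n$} if the observer performs on
it an input at $n$, where $n$ is a continuation or a server outside $\dom\Gamma$.
All other edges are \emph{direct}. Take a fresh first-order name $k_t$ for each
node, and any value $v_0$. The guard $g_d[X]$ is as in Lemma~\ref{l:def}, except
that calls and answers of the observer become
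\[
\outp av{b,p}.(X\,|\,H_b\,|\,H_p)\qquad\text{and}\qquad\outp qvb.(X\,|\,H_b).
\]
From the leaves up, define
\begin{align*}
R_t&=\omega_t+\sum_{d:\,t\to u\text{ direct}}g_d[R_u]+\fout{k_t}{v_0}.\nil
 &&\text{(last summand only if $E_t$ is inactive)},\\
G_d&=g_d[\,k_t(y).R_u\,]&&\text{for }d:t\to u\text{ remote},\\
H_b&=\prod_{d\text{ remote at }b}(\omega^d+G_d),
 &&H_p=\omega^p+\sum_{d\text{ remote at }p}G_d .
\end{align*}
The sums $\omega^d+G_d$ and $H_p$ are the \emph{handlers}. Each has a success name
of its own. The \emph{initial} handlers are the $H_p$ such that $p\in\dom\Gamma$ or
$\ci p$ occurs in $\kappa$. Let $S_t$ be $R_t$ in parallel with the initial
handlers and those created on the path to $t$, leaving out the handlers of the
remote edges on that path. We disregard the order of parallel components, and
components $\nil$.

\emph{Typing.} Let $\Theta$ be a restriction of $\Gamma_t$ to a set of servers
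that includes those of $\dom\Gamma$. Put
\[
L_t(\Theta)=
\begin{cases}
\env\Theta\emptyset&\text{if $E_t$ is inactive},\\
\env{\Theta;\,\cur\mapsto\Gamma_t(\cur)}{\co q}
 &\text{if $E_t$ is active and $\co q$ is the top of $\kappa_t$}.
\end{cases}
\]
We show $L_t(\Theta)\vdash R_t$ for all such $\Theta$, from the leaves up. Along a
path, the entry for a name does not change while it exists, and neither does the
stack element just below $\ci p$. First-order prefixes and tests leave the
environment unchanged, and success names are typable everywhere. It remains to
consider an edge $t\to u$ at a higher-order name.
\begin{itemize}
\item For an input at a server of $\dom\Theta$, rule \rn{PRE} at
$\env\Theta\emptyset$ has the premise $L_u(\Theta)$. This types the direct inputs,
and it types $H_b$ under $\env\Theta\emptyset$ when $b\in\dom\Theta$.
\item For an input at $p$, the stack $\kappa_t$ begins with some $\ci p,\co q$.
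Rule \rn{PRE} at $\env{\Theta;\,p\mapsto\Gamma_t(p)}{\ci p,\co q}$ has the premise
$L_u(\Theta)$. This types $H_p$ under that environment.
\item For an output creating $b$, put $\Theta'=\Theta;\,b\mapsto\Gamma_u(b)$. Rule
\rn{PRE} at $L_t(\Theta)$ has the premise $\env{\Theta'}\emptyset$ for an answer,
and $\env{\Theta';\,p\mapsto\Gamma_u(p)}{\ci p,\co q}$ for a call. We apply
\rn{PAR}, giving $\env{\Theta'}\emptyset$ to $R_u$ and $H_b$, and, for a call, the
whole premise to $H_p$.
\end{itemize}
At the root, every component receives the server entries of $\Gamma$. If $E$ is
active, $R_\epsilon$ also receives the entry for $\cur$ and the top of $\kappa$.
The rest of $\kappa$ consists of consecutive pairs $\ci p,\co q$. Each such pair,
and the entry for $p$, go to $H_p$. (If either is missing, no edge is remote at
$p$, and $H_p$ is just $\omega^p$.) So $E\vdash S_\epsilon$ by \rn{PAR}. In this
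derivation a name bound on an edge enters an environment only at its binder. Hence
all uses of that name lie in the scope of the binder, as intended.

\emph{Reductions.} The process $S_t$ has no reductions. One would require $R_t$ to
output at a name $n$ on which a handler inputs, and then some $t$-process would
input at $n$. If the observer created $n$, the testee received it and can use it
only in output. Otherwise $n$ is a continuation with $\ci n$ in $\kappa_t$. By
Lemma~\ref{l:srwb}, $\ci n$ would be in the stack of the testee too, contradicting
compatibility.

The testee does not contain the names $k_t$. A reduction of $(P,S_t)$, with $P$ a
$t$-process, is therefore of one of three kinds.
\begin{enumerate}
\item[(a)] $P$ reduces, or a direct edge $t\to u$ is crossed. The result is
$(P',S_t)$ or $(P',S_u)$.
\item[(b)] A direct input of $R_t$ receives a wrong value, and $R_t$ is replaced by
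$\omega_\bot$. We call the result \emph{dead}.
\item[(c)] $P$ outputs to a handler, which is consumed, while $R_t$ remains. We
call the result \emph{pending at $t$}.
\end{enumerate}
After (b) or (c) the testee is typed by an inactive environment, by
Lemma~\ref{l:srwb}, so it has no reduction and no leading action. Handlers offer
no leading action either. Thus a dead pair cannot reduce.

In (c), $P$ was active, so $E_t$ is inactive and $R_t$ offers no leading action.
Let $d:t'\to u$ be the edge whose input was used. The only possible leading action
is the input at $k_{t'}$, which is available if the value was right. It finds its
token exactly when $t'=t$. In that case $P$ has performed the label of $d$, and
the one available reduction leads to $(P',S_u)$. Otherwise the pending pair cannot
reduce. Conversely, the handler of each remote edge leaving $t$ is present in
$S_t$, so each such edge can be crossed in this way.

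It follows that the derivatives of $(P,S_t)$ are the pairs $(P',S_u)$ with
$P\walk tuP'$, some pairs pending at such nodes $u$, and some dead pairs. In the
first two cases the only node barb is $\omega_u$, and in the third there is none.
This gives (1) and (2).

For (3), comparing node barbs as in Lemma~\ref{l:def} shows that $X$ is
$(P',S_u)$ with $P\walk tuP'$, or is pending at $u$. In the latter case a handler
of $S_u$ has been consumed, together with the only occurrence of its success name.
That name is a barb of $(Q,S_u)$ but not a weak barb of $X$, which is excluded.
\end{proof}

\begin{thm}[Characterisations, well-bracketed case]\label{t:wb}
Let $D$ and $E$ be compatible environments, and let $P_0,Q_0$ be processes without
success names such that $D\vdash P_0$ and $D\vdash Q_0$.
\begin{enumerate}
\item If $P_0,Q_0$ are may testing equivalent at $E$, they are trace equivalent at
$E$. If they are image-finite and barbed equivalent at $E$, they are bisimilar at
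$E$.
\item Suppose that the stack of $E$ is clean. If $P_0,Q_0$ are trace equivalent at
$E$, they are may testing equivalent at $E$. If they are bisimilar at $E$, they are
barbed equivalent at $E$.
\end{enumerate}
\end{thm}

\begin{proof}
The proof of Theorem~\ref{t:seq} applies, with Lemmas~\ref{l:intwb}
and~\ref{l:defwb} in place of Lemmas~\ref{l:int} and~\ref{l:def}. The second clause
of the interaction lemma is used only for soundness, where we range over
environments with clean stacks.
\end{proof}

\begin{ex}[The conditions on stacks are needed]\label{ex:clean}
We omit values, unused parameters and trailing occurrences of $\nil$. The processes
\[
P=q.\ov r\qquad\text{and}\qquad Q=q.\ov a(s).s.\ov r
\]
are typed by $\env{q\mapsto\{a,r\}}{\ci q,\co r}$. This environment is compatible
with
\[
E=\env{\cur\mapsto\{p,q\};\ p\mapsto\{q\};\ a\mapsto\emptyset}{\co p,\ci p,\co q},
\]
whose stack is not clean. Since $\co q$ is not on top, neither process has a
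type-allowed transition. So they are bisimilar and trace equivalent at $E$. Yet
$E\vdash R$ for $R=\ov p\,|\,p.\ov q\,|\,a.\omega$, and $(Q,R)\Downarrow_\omega$
holds while $(P,R)\Downarrow_\omega$ does not. Thus both parts of
Theorem~\ref{t:wb}(2) fail without cleanliness.

Next, put $P$ and $Q$ in parallel with $q'.\ov{p'}$, using the stack
$\ci{q'},\co{p'},\ci q,\co r$. Under the compatible and clean environment
$\env{\cur\mapsto\{q\};\,a\mapsto\emptyset}{\co{q'},\ci{p'},\co q}$ there are again
no type-allowed transitions. If \rn{SUCC} could type $\omega'$ as inactive with the
stack $\co{q'},\ci{p'}$, then the observer $\omega'\,|\,\ov q\,|\,a.\omega$ would be
typable, and it separates the two processes. This is why stacks have to agree with
the thread.
\end{ex}

\section{Conclusions and Future Work}

The four characterisations follow, by a single argument, from two properties of
the type system. Observers perform only the interactions that their environment
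allows, and every finite tree of allowed interactions is realised by an observer
whose barbs reveal its position. Transitivity of visibility functions is needed
only to type an internal synchronisation.

Substitutivity under parallel composition becomes a consequence. For instance, in
the sequential system, let $P,Q$ be testees that are trace equivalent at
$\Gamma=\Gamma_1\cup\Gamma_2$, with $\Gamma_1,\Gamma_2$ compatible, and let
$\Gamma_2\vdash R$ with $R$ free of success names. Each observer $R_1$ at
$\Gamma_1$ gives an observer $R\,|\,R_1$ at $\Gamma$. The proof of
Theorem~\ref{t:seq} applies to all testees, so $P\,|\,R$ and $Q\,|\,R$ are trace
equivalent at $\Gamma_1$.

We leave open how to extend the labelled semantics to observers whose stack is not
clean; Example~\ref{ex:clean} shows that their internal answers would have to be
represented. It would also be interesting to see how much of the argument survives
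with several threads, where an observer cannot enforce the order of all
interactions~\cite{QJSS}.

\appendix
\section{Section~\ref{s:lang}: Definition of the Operational Semantics}\label{a:lts}

Below, $v$ is arbitrary in the inputs and is the value of $e$ in the outputs.
Symmetric rules for sum and parallel composition are omitted.
\begin{gather*}
a(x,b).P\tr{\inpa avb}P[v/x]\qquad
h(x).P\tr{\finp hv}P[v/x]\qquad
\omega.P\tr\omega\nil
\\[.4em]
\outp aeb.P\tr{\outp avb}P\qquad
\fout he.P\tr{\fout hv}P
\\[.4em]
\frac{\alpha.P\tr\mu P'}{!\alpha.P\tr\mu P'\,|\,{!\alpha.P}}\qquad
\frac{P\tr\mu P'}{P+Q\tr\mu P'}\qquad
\frac{P\tr\mu P'\quad n\text{ not in }\mu}{\nu n\,P\tr\mu\nu n\,P'}
\\[.4em]
\frac{P\tr\mu P'}{P\,|\,Q\tr\mu P'\,|\,Q}\qquad
\frac{P\tr\mu P'\quad Q\tr{\ov\mu}Q'}{P\,|\,Q\tr\tau\nu\tilde n\,(P'\,|\,Q')}
\end{gather*}
In the first rule for parallel composition the bound names of $\mu$ are not free
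in $Q$. In the second, $\tilde n$ lists the bound names of $\mu$. A conditional
$\ite{e=f}PQ$ has the transitions of $P$ if $e$ and $f$ have the same value, and
those of $Q$ otherwise. In Section~\ref{s:wb}, prefixes and actions at servers bind
two names instead of one.

\end{document}
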